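\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb,dsfont,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bone}{\mathds 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Extremes of the stochastic heat equation\\ with additive L\'evy noise on arbitrary sets}
\author{Claude}
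\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y(t,x)$ solve the stochastic heat equation on $\R^d$ with additive pure-jump L\'evy noise. For fixed $t>0$ we evaluate $\limsup_{|x|\to\infty}|Y(t,x)|/f(x)$ for every noise for which the solution exists and every function $f$ that is bounded away from zero. The value $f=\infty$ is allowed, so the solution may be observed on any subset of $\R^d$. If $d\neq2$, the answer is $0$ or $\infty$, according to a test of Wiener type. If $d=2$, a Gaussian term has to be added to the test, and we find the exact condition on the small jumps under which this term is never needed. When the condition fails, the solution has a proper normalization along a discrete set. We also characterize boundedness on arbitrary sets and prove tail asymptotics for the supremum that are uniform in the set.

\medskip
\emph{MSC2020 subject classifications:} Primary: 60H15; 60F15; 60G70; secondary: 60G17, 60G51.
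\end{abstract}

\section{Introduction}\label{sect:intro}

Let $\kappa>0$ and let $Y$ solve the stochastic heat equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_tY(t,x)=\frac\kappa2\Delta Y(t,x)+\dot\Lambda(t,x),\qquad (t,x)\in(0,\infty)\times\R^d,\qquad Y(0,\cdot)=0,
\end{equation}
with the L\'evy space-time white noise
\[
\Lambda(\dd t,\dd x)=m\,\dd t\,\dd x+\int_{|z|>1}z\,\mu(\dd t,\dd x,\dd z)+\int_{|z|\le1}z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
In this formula $m\in\R$, the Poisson random measure $\mu$ has intensity $\nu=\dd t\,\dd x\,\la(\dd z)$, and $\la$ is a nonzero L\'evy measure on $\R\setminus\{0\}$. The mild solution is
\begin{equation}\label{eq:Y}
Y(t,x)=\int_0^t\int_{\R^d}g(t-s,x-y)\,\Lambda(\dd s,\dd y),\qquad g(s,y)=(2\pi\kappa s)^{-d/2}e^{-|y|^2/(2\kappa s)}.
\end{equation}
For noise with positive jumps, Chong and Kevei \cite[Thm.~1]{CK} proved that this integral exists if and only if (iff)
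\begin{equation}\label{eq:exist}
\int_{|z|>1}(\log|z|)^{d/2}\,\la(\dd z)<\infty\quad\text{and}\quad
\int_{|z|\le1}|z|^{2\wedge p}\,\bigl|\log|z|\bigr|^{\bone_{\{d=2\}}}\,\la(\dd z)<\infty,\qquad p:=1+\frac2d.
\end{equation}
This is our only standing assumption; positive and negative jumps can be integrated separately. We fix $t>0$ and abbreviate $Y(x)=Y(t,x)$.

The main result of \cite{CK} is an integral test. For positive jumps and nondecreasing $f$, the upper limit of $\sup_{|x|\le r}Y(x)/f(r)$ is $\infty$ or $0$, depending on an explicit integral \cite[Thm.~6]{CK}. The test requires $\int_0^1z^{2/d}\,\la(\dd z)<\infty$, with an additional logarithm if $d=2$ and with an exponent strictly below $2$ if $d=1$. On the lattice $\Z^d$, the two alternatives are obtained from two different integrals, which leaves a gap \cite[Thm.~7]{CK}. The tail of the local supremum is found under moment or regular variation hypotheses \cite[Thm.~5]{CK}, and the general case is left open \cite[Rem.~2]{CK}. Shiozawa and Wang \cite{SW} established tests on $\R^d$ and $\Z^d$ for the fractional Laplacian. Multiplicative noise is treated in \cite{CK23} and path regularity in \cite{CDH}. Suprema of L\'evy-driven fields with bounded kernels and regularly varying jumps over expanding sets are studied in \cite{RS}.

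These tests concern a radial, monotone function $f$ and one of two homogeneous sets. Here we solve the problem for all sets and all functions. Theorem~\ref{thm:main} in Section~\ref{sect:growth}, our main result, gives the almost-sure value of $\limsup_{|x|\to\infty}|Y(x)|/f(x)$ for an arbitrary $f\colon\R^d\to(0,\infty]$ with $\inf f>0$. In view of \cite{CK} one expects this value to be $0$ or $\infty$, and to be decided by single atoms of $\mu$. Theorem~\ref{thm:dich} shows that this is always so if $d\neq2$, and that in the plane it is so for all $f$ iff the small jumps satisfy condition \eqref{eq:P} below. Section~\ref{sect:tail} contains tail asymptotics that are uniform in the set, and Section~\ref{sect:spatial} deals with a fixed set. As special cases, we remove the extra hypotheses from \cite[Thms.~5 and~6]{CK}, close the gap on the lattice, and answer the question in \cite[Rem.~2]{CK}. The proofs are in Section~\ref{sect:proofs}.

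We first introduce the two quantities that govern all our results. After replacing $s$ by $t-s$, we regard $\mu$ as a Poisson random measure on $S=(0,t]\times\R^d\times(\R\setminus\{0\})$. An atom $(s,y,z)$ contributes
\[
k_x(s,y,z)=z\,g(s,x-y)
\]
to $Y(x)$. A \emph{weight} is a bounded function $\phi\colon\R^d\to[0,\infty)$, and $\|\phi\|=\sup\phi$. Put
\begin{equation}\label{eq:H}
H(\phi)=\nu\Bigl(\Bigl\{(s,y,z)\in S:\ \sup_{x\in\R^d}\phi(x)\,|z|\,g(s,x-y)>1\Bigr\}\Bigr).
\end{equation}
Thus $H(\phi)$ is the mean number of atoms that exceed the barrier $1/\phi$ on their own. If $d=2$, let $G$ be the centered stationary Gaussian field with
\begin{equation}\label{eq:G}
\E[G(x)G(x')]=\int_0^tg(2s,x-x')V(s)\,\dd s,\qquad V(s)=\int_{|z|\le2\pi\kappa s}z^2\,\la(\dd z).
\end{equation}
Its variance is finite by \eqref{eq:exist}. If $d\neq2$, let $G=0$. In both cases put
\[
\gamma(\phi)=\E\Bigl[\sup_x\phi(x)|G(x)|\Bigr].
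\]

Since $Y$ need not be continuous, a supremum such as $\sup\phi|Y|$ is taken over a countable set $D$ for which $\{(x,\phi(x)):x\in D\}$ is dense in $\{(x,\phi(x)):\phi(x)>0\}$. Upper limits are understood in the same way. Our results hold for every such $D$, and neither $H$ nor $\gamma$ depends on it. If $Y$ is continuous, or if $D=\{\phi>0\}$, this is the ordinary supremum.

\emph{If the noise has no negative jumps, as in \cite{CK}, all theorems and corollaries below also hold with $Y$ in place of $|Y|$.}

\begin{theorem}\label{thm:bdd}
Let $\phi$ be a weight. If $H(\phi)+\gamma(\phi)<\infty$, then $\sup\phi|Y|<\infty$ a.s. Otherwise $\sup\phi|Y|=\infty$ a.s.
\end{theorem}

\begin{remark}
For general infinitely divisible processes, Bednorz and Martynek \cite{BM} explain the expected supremum by a decomposition into a part controlled by chaining and a part without cancellation. Theorem~\ref{thm:bdd} is in the same spirit, but its criterion is explicit. The reason is that the functions $\phi(x)k_x$, $x\in\R^d$, form a Vapnik--Chervonenkis (VC) class whose index does not depend on $\phi$.
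\end{remark}

\section{Tail asymptotics}\label{sect:tail}

We write $B(x,r)$ for an open ball, $B(r)=B(0,r)$, $|A|$ for Lebesgue measure, and $N(A,\delta)$ for the least number of balls of radius $\delta$ that cover $A$. Let $Q=[0,1)^d$ and $\phi[n]=\sup_{n+Q}\phi$ for $n\in\Z^d$. The first lemma takes the place of regular variation.

\begin{lemma}\label{lem:H}
Let $\phi$ be a weight.

(i) For $c\ge1$ we have $H(\phi)\le H(c\phi)\le c^pH(\phi)$.

(ii) There are constants $C,C'$, not depending on $\phi$, such that if $\|\phi\|\le1$, then
\[
\sum_{n\in\Z^d}\phi[n]^p\le C\sum_{j\ge1}2^{-j(d+2)}N\bigl(\{\phi\ge2^{-jd}\},2^{-j}\bigr)\le C'H(\phi).
\]
In particular, any weight with $H(\phi)<\infty$ tends to $0$ as $|x|\to\infty$.
\end{lemma}

For $d=2$ we will use the condition
\begin{equation}\label{eq:P}
\sum_{n=1}^\infty\sqrt{\frac{\theta_n}{n}}<\infty,\qquad\text{where}\quad\theta_n=\int_{|z|\le\exp(-2^n)}z^2\bigl|\log|z|\bigr|\,\la(\dd z).
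\end{equation}
The existence condition \eqref{eq:exist} only says that $\theta_n\to0$.

\begin{example}
Let $\la(\dd z)=z^{-3}|\log z|^{-2}(\log|\log z|)^{-1-a}\,\dd z$ on $(0,e^{-3})$, where $a>0$. Then $\theta_n\asymp n^{-a}$. So for $d=2$ the solution exists for all $a>0$, whereas \eqref{eq:P} holds iff $a>1$. Any $\la$ with $\int_{|z|\le1}|z|^q\,\la(\dd z)<\infty$ for some $q<2$ satisfies \eqref{eq:P}.
\end{example}

\begin{lemma}\label{lem:gamma}
Let $d=2$ and assume \eqref{eq:P}. For every $M<\infty$,
\[
\lim_{\delta\to0}\ \sup\{\gamma(\phi):\|\phi\|\le\delta,\ H(\phi)\le M\}=0.
\]
\end{lemma}

The probability that some atom exceeds $1/\phi$ on its own is $1-e^{-H(\phi)}$. For a high barrier of any shape, this is asymptotically the probability that the solution exceeds it.

\begin{theorem}\label{thm:tail}
Let $\phi_n$ be nonzero weights with $\|\phi_n\|\to0$. If $d=2$, assume \eqref{eq:P} or $\gamma(\phi_n)\to0$. Then
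\[
\P\bigl(\sup\phi_n|Y|>1\bigr)\sim1-e^{-H(\phi_n)},\qquad n\to\infty.
\]
\end{theorem}

Hence, if $d\ne2$ or \eqref{eq:P} holds, then $\P(\sup_A|Y|>r)\sim1-\exp(-H(\bone_A/r))$ as $r\to\infty$, uniformly over all nonempty $A\subseteq\R^d$.

\section{Spatial supremum}\label{sect:spatial}

For nonempty $A\subseteq\R^d$ and $r>0$ let
\[
\ov\eta_A(r)=H(\bone_A/r),\qquad\ov\eta(r)=\ov\eta_{\{0\}}(r),\qquad
\ov\tau(r)=\int\Bigl(t\wedge\frac{(|z|/r)^{2/d}}{2\pi\kappa}\Bigr)\la(\dd z).
\]
For positive jumps and $r>1$ these are the tail functions of \cite{CK}. By Theorem~\ref{thm:bdd}, $Y$ is a.s.\ bounded on $A$ iff $\ov\eta_A(1)+\gamma(\bone_A)<\infty$. For balls the criterion takes the following form.

\begin{corollary}\label{cor:cont}
If $\int_{|z|\le1}|z|^{2/d}\,\la(\dd z)<\infty$, then $Y$ has a continuous version. Otherwise $|Y|$ is a.s.\ unbounded on every ball.
\end{corollary}

In particular, $Y$ is always continuous if $d=1$. Earlier continuity results required an exponent strictly below $\frac2d$ \cite[Thm.~3.1]{CDH}. For positive jumps, unboundedness was noted in \cite[Sect.~4]{CK}.

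\begin{corollary}\label{cor:tail}
If $\ov\eta_A(1)<\infty$, then $c^{-p}\le\ov\eta_A(cr)/\ov\eta_A(r)\le1$ for all $c\ge1$ and $r>0$, and $\ov\eta_A$ is subexponential. Whenever $Y$ is a.s.\ bounded on $A$,
\[
\P\Bigl(\sup_{x\in A}|Y(x)|>r\Bigr)\sim\ov\eta_A(r),\qquad r\to\infty.
\]
\end{corollary}

Subexponentiality of $\ov\eta_A$ is the property left undecided in \cite[Rem.~2]{CK}. There it is needed in order to apply a theorem of Rosi\'nski and Samorodnitsky \cite{RoSa}.

The Gaussian term in Theorem~\ref{thm:bdd} cannot be omitted. Let $e_1=(1,0)$ and consider the Cantor set
\begin{equation}\label{eq:K}
K=\Bigl\{\sum_{n\ge1}\omega_n\delta_ne_1:\ \omega_n\in\{0,1\}\Bigr\}\subset\R^2,\qquad\delta_n=\exp(-2^n).
\end{equation}

\begin{theorem}\label{thm:K}
Let $d=2$. We always have $H(\bone_K)<\infty$, but $Y$ is a.s.\ bounded on $K$ iff \eqref{eq:P} holds.
\end{theorem}

If \eqref{eq:P} fails, then $\P(\sup_K|Y|>r)=1$ while $\ov\eta_K(r)\to0$. So some additional hypothesis for $d=2$ is necessary in Theorem~\ref{thm:tail}.

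\section{Growth rate}\label{sect:growth}

Let $f\colon\R^d\to(0,\infty]$ be any function with $\inf f>0$, and put
\[
\phi_R(x)=\frac{\bone_{\{|x|>R\}}}{f(x)}.
\]
To observe the solution only on a set $E$, take $f=\infty$ outside $E$.

\begin{theorem}\label{thm:main}
(i) If $H(\phi_R)=\infty$ for every $R$, then $\limsup_{|x|\to\infty}|Y(x)|/f(x)=\infty$ a.s.

(ii) If $H(\phi_R)<\infty$ for some $R$, then almost surely
\[
\limsup_{|x|\to\infty}\frac{|Y(x)|}{f(x)}=\lim_{R\to\infty}\gamma(\phi_R)=\limsup_{|x|\to\infty}\frac{|G(x)|}{f(x)}.
\]
\end{theorem}

The next theorem says exactly when the zero--infinity law of \cite{CK} extends to all sets.

\begin{theorem}\label{thm:dich}
(i) Suppose that $d\neq2$ or that \eqref{eq:P} holds. Then, for every $f$, almost surely
\[
\limsup_{|x|\to\infty}\frac{|Y(x)|}{f(x)}=
\begin{cases}0&\text{if }H(\phi_R)<\infty\text{ for some }R,\\ \infty&\text{otherwise.}\end{cases}
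\]

(ii) Suppose that $d=2$ and \eqref{eq:P} fails. Then there are a locally finite set $E\subset\R^2$ and a nondecreasing unbounded $f\colon(0,\infty)\to(0,\infty)$ such that $H(\bone_E/f(|\cdot|))<\infty$ and
\[
\limsup_{r\to\infty}\frac{\max_{x\in E,\,|x|\le r}|Y(x)|}{f(r)}=1\qquad\text{a.s.}
\]
\end{theorem}

We give two explicit forms of the test. The first is for periodic sets. If $E$ is nonempty and closed, with $E+\Z^d=E$, define
\[
h_E(r)=\nu\Bigl(\Bigl\{(s,y,z)\in S:\ y\in Q,\ \sup_{x\in E}|z|g(s,x-y)>r\Bigr\}\Bigr).
\]
As in \cite{CK}, let $\ov\eta_0(r)=\nu(\{(s,y,z)\in S:|y|\le\frac12,\ |z|g(s,y)>r\})$.

\begin{corollary}\label{cor:per}
Let $f\colon(0,\infty)\to(0,\infty)$ be nondecreasing, and suppose that $Y$ is a.s.\ bounded on $E\cap Q$. Then almost surely
\[
\limsup_{r\to\infty}\frac{\sup_{x\in E,\,|x|\le r}|Y(x)|}{f(r)}=\infty\quad\text{or}\quad0,
\]
according as $\int_1^\infty r^{d-1}h_E(f(r))\,\dd r$ is infinite or finite. For $E=\R^d$ and $E=\Z^d$ this holds under \eqref{eq:exist} alone, and the respective integrals can be taken to be
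\[
\int_1^\infty r^{d-1}\ov\tau(f(r))\,\dd r\qquad\text{and}\qquad\int_1^\infty r^{d-1}\ov\eta_0(f(r))\,\dd r.
\]
\end{corollary}

So on the lattice it is $\ov\eta_0$ that decides, and not the one-point tail $\ov\eta$.

\begin{example}
Let $\la$ be concentrated on $(e,\infty)$ with $\la((r,\infty))=(\log r)^{-\beta}$ for $r\ge e$, where $\beta>\frac d2$. Then $\ov\eta_0(r)\asymp(\log r)^{-\beta}$, while $\ov\eta(r)\asymp(\log r)^{d/2-\beta}$ by \cite[Ex.~1]{CK}. For $E=\Z^d$ and $f(r)=\exp(r^a)$, the upper limit is infinite iff $a\le d/\beta$. The range $d/\beta<a\le d/(\beta-\frac d2)$ is not covered by \cite[Thm.~7]{CK}.
\end{example}

The second form applies to arbitrary $f$ and does not involve $\la$.

\begin{corollary}\label{cor:cov}
Assume $\int(|z|^{2/d}+|z|^{1+2/d})\,\la(\dd z)<\infty$ and let $f\colon\R^d\to[1,\infty]$. Then $\limsup_{|x|\to\infty}|Y(x)|/f(x)$ is a.s.\ $\infty$ or $0$, according as the series
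\[
\sum_{j=1}^\infty2^{-j(d+2)}N\bigl(\{f\le2^{jd}\},2^{-j}\bigr)
\]
diverges or converges.
\end{corollary}

For instance, along a linear subspace of dimension $l\ge1$, the upper limit of $|Y(x)|/|x|^a$ is infinite iff $a\le ld/(d+2-l)$.

\begin{remark}
If the noise has negative jumps, we describe $|Y|$ only. The one-sided behavior of $Y$ then also depends on regions that contain unusually few negative jumps, and we do not study it here.
\end{remark}

\section{Proofs}\label{sect:proofs}

Multiplying time by $2\pi\kappa$ replaces $t$ by $2\pi\kappa t$ and $\la$ by $\la/(2\pi\kappa)$, and does not change $H$ or $\gamma$. We therefore assume $2\pi\kappa=1$, so that $g(s,y)=s^{-d/2}e^{-\pi|y|^2/s}$. Constants $c,C>0$ never depend on the weight, and $C_M$ may in addition depend on $M$.

We write $\mu(q)$, $\nu(q)$, $\tmu(q)$ for the integrals of $q$ with respect to $\mu$, $\nu$, $\tmu=\mu-\nu$. Further, $W$ is a Gaussian white noise on $(S,\nu)$, independent of $\mu$. Given a weight $\phi$, we put
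\[
q_x=\phi(x)k_x,\qquad\psi=\sup_x|q_x|=\sup_{x\in D}|q_x|,
\]
so that $H(\phi)=\nu(\psi>1)$. We use without further reference Dudley's entropy bound, the Sudakov--Fernique inequality and Gaussian concentration; see \cite{BLM}.

\subsection{Auxiliary results}

The volume inequality \eqref{eq:balls} below goes back to Kneser \cite{Kneser} for equal radii and is a special case of a theorem of Csik\'os \cite{Csikos}. We include a short proof.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
(i) For any family of open balls and any $b\ge1$,
\begin{equation}\label{eq:balls}
\Bigl|\bigcup_iB(x_i,b\varrho_i)\Bigr|\le b^d\Bigl|\bigcup_iB(x_i,\varrho_i)\Bigr|.
\end{equation}
It suffices to check this for finite families. Let $i(y)$ be the first index that minimizes $|y-x_i|^2-b^2\varrho_i^2$, and let $T(y)=x_{i(y)}+(y-x_{i(y)})/b$. Then $T$ maps the first union into the second. Adding the inequalities that define $i(y)$ and $i(y')$ gives $(y-y')\cdot(x_{i(y)}-x_{i(y')})\ge0$. Hence $(y-y')\cdot(T(y)-T(y'))\ge|y-y'|^2/b$, so $T$ is injective. As $T$ is a homothety of ratio $1/b$ on each set $\{y:i(y)=i\}$, \eqref{eq:balls} follows.

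The set $U(a,s)=\{y:\sup_xa\phi(x)g(s,x-y)>1\}$ is the union of the balls $B(x,\varrho_x)$ with $\varrho_x^2=(s/\pi)\log_+(a\phi(x)s^{-d/2})$. Passing from $(a,s)$ to $(b^da,b^2s)$ multiplies every radius by $b$. Therefore
\[
H(b^d\phi)=\iint_0^t|U(b^d|z|,s)|\,\dd s\,\la(\dd z)\le b^d\iint_0^t|U(|z|,s/b^2)|\,\dd s\,\la(\dd z)\le b^{d+2}H(\phi).
\]

(ii) Let $E_j=\{\phi\ge2^{-jd}\}$. If $2^{-jd}<\phi[n]\le2^{-(j-1)d}$, then $n+Q$ meets $E_j$. At most $CN(E_j,2^{-j})$ cubes do so. Since $dp=d+2$, the first inequality follows.

Choose $z_0>0$ with $\la(|z|>z_0)>0$, and $c<1\wedge\sqrt t$ with $z_0c^{-d}e^{-2\pi}>1$. The sets
\[
\bigl\{(s,y,z):\ |z|>z_0,\ \tfrac12c^24^{-j}<s\le c^24^{-j},\ \dist(y,E_j)<c2^{-j}\bigr\},\qquad j\ge1,
\]
are disjoint and contained in $\{\psi>1\}$. A maximal $2^{-j}$-separated subset of $E_j$ has at least $N(E_j,2^{-j})$ points. So the $j$th set has $\nu$-measure at least a constant times $4^{-j}2^{-jd}N(E_j,2^{-j})$, which gives the second inequality. For the last claim, consider $\phi\wedge1$.
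\end{proof}

We record two bounds. By Lemma~\ref{lem:H} (i),
\begin{equation}\label{eq:count}
\nu(\psi>u)\le u^{-p}H(\phi),\qquad0<u\le1.
\end{equation}
Moreover, $|x-y|\ge|y|/2$ implies $g(s,x-y)\le g(s,y/2)$, and $\nu(|z|g(s,y/2)>r)=2^d\ov\eta(r)$. Distinguishing between $|y|<2R$ and $|y|\ge2R$, we get
\begin{equation}\label{eq:ball}
|B(R)|\,\ov\tau(r)\le\ov\eta_{B(R)}(r)\le|B(2R)|\,\ov\tau(r)+2^d\ov\eta(r).
\end{equation}

In the next lemma, $\mathcal Q=\{\pm q_x:x\in D\}$ and $\|\cdot\|_2$ is the norm of $L^2(\nu)$.

\begin{lemma}\label{lem:VC}
Let $\mathcal F\subseteq\mathcal Q\cup(\mathcal Q-\mathcal Q)$. Let $L\subseteq S$ satisfy $b=\nu(L)<\infty$ and $\psi\le u$ on $L$, and let $\sigma>0$ satisfy $\|q\bone_L\|_2\le\sigma$ for all $q\in\mathcal F$. With constants depending only on $d$, the class $\mathcal F$ contains a $\delta$-net for $L^2(\nu|_L)$ with at most $C(1+\|\psi\bone_L\|_2/\delta)^C$ elements, for every $\delta>0$. Moreover,
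\begin{gather}
\E\sup_{q\in\mathcal F}|W(q\bone_L)|\le C\sigma\sqrt{\log(2+\|\psi\bone_L\|_2/\sigma)},\label{eq:Dudley}\\
\E\sup_{q\in\mathcal F}|\tmu(q\bone_L)|+\E\sup_{q\in\mathcal F}|W(q\bone_L)|\le C(\sigma+u)\log(2+b).\label{eq:max}
\end{gather}
\end{lemma}

\begin{proof}
For $x\in D$ we have $q_x=\operatorname{sgn}(z)e^{\ell_x}$, where
\[
\ell_x(s,y,z)=\log\phi(x)+\Bigl(\log\frac{|z|}{s^{d/2}}-\frac{\pi|y|^2}s\Bigr)+2\pi\,x\cdot\frac ys-\pi|x|^2\frac1s.
\]
All $\ell_x$ lie in one vector space of dimension at most $d+3$. By \cite[Lemmas~2.6.15 and~2.6.18]{vdVW}, $\{q_x\}$ is a VC-subgraph class whose index is bounded in terms of $d$. By \cite[Thm.~2.6.7]{vdVW}, applied to this class and then passed on to negatives and differences, there are $A\ge e$ and $v$, depending only on $d$, with the following property. For every probability measure $P$ on $L$, every envelope $\Psi\ge2\psi$ and every $\delta\in(0,1)$, the class $\mathcal F$ contains a net of mesh $\delta\|\Psi\|_{L^2(P)}$ in $L^2(P)$ with at most $(A/\delta)^v$ elements. This proves the first claim, and Dudley's bound gives \eqref{eq:Dudley}. Applying \eqref{eq:Dudley} with $\sigma+u$ in place of $\sigma$ gives the Gaussian half of \eqref{eq:max}.

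For the other half we use the following inequality of Gin\'e and Guillou \cite[Thm.~2.1]{GG}. Suppose that a countable class has the above covering property with a constant envelope $U$, and that $\xi_i$ are i.i.d.\ with $\operatorname{Var}q(\xi_1)\le\sigma_0^2\le U^2$ for all $q$. Then
\[
\E\sup_q\Bigl|\sum_{i\le n}\bigl(q(\xi_i)-\E q(\xi_1)\bigr)\Bigr|\le C_{A,v}\bigl(U\ell+\sigma_0\sqrt{n\ell}\bigr),\qquad\ell=\log(AU/\sigma_0).
\]
We may assume $b>0$. Let $\xi_i$ have law $\nu|_L/b$, and take $U=2u$ and $\sigma_0^2=U^2\wedge((\sigma^2+U^2)/b)$. Then $\E q(\xi_1)^2\le\sigma_0^2$, $\ell\le C\log(2+b)$ and $\sqrt b\,\sigma_0\le\sigma+U$. With an independent Poisson variable $\mathcal N$ of mean $b$, we can represent
\[
\tmu(q\bone_L)=\sum_{i\le\mathcal N}\bigl(q(\xi_i)-\E q(\xi_1)\bigr)+(\mathcal N-b)\,\E q(\xi_1).
\]
Now condition on $\mathcal N$ and use $\E\sqrt{\mathcal N}\le\sqrt b$ and $\E|\mathcal N-b|\le\sqrt b$.
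\end{proof}

Next we decompose the solution. By \cite[Thm.~1]{CK} and its proof, $\nu(k_0^2\wedge1)<\infty$, $\nu((|k_0|\wedge1)\bone_{\{|z|>1\}})<\infty$, and
\[
Y(x)=a+\tmu(k_x\bone_{\{|k_x|\le1\}})+\mu(k_x\bone_{\{|k_x|>1\}})
\]
for some constant $a$. Define
\[
F=\begin{cases}\{(s,y,z)\in S:|z|\le s\}&\text{if }d\le2,\\ \emptyset&\text{if }d\ge3,\end{cases}
\qquad Z(x)=\tmu(k_x\bone_F),\qquad X=Y-Z.
\]
On $F$ we have $|k_x|\le\sqrt t$ if $d=1$, and $|k_x|\le1$ if $d=2$. In particular $\nu(k_x^2\bone_F)<\infty$. For $d=2$ we can and will take $G(x)=W(k_x\bone_F)$.

We have $\nu((|k_0|^{7/4}\wedge1)\bone_{F^c})<\infty$. For $d\le2$ this holds because
\[
\nu(|k_0|\bone_{F^c\cap\{|z|\le1\}})\le\int_{|z|\le1}z^2\,\la(\dd z).
\]
For $d\ge3$ it follows from $\ov\eta(u)\le u^{-p}\ov\eta(1)$ for $u\le1$, since $p\le\frac53$. Consequently,
\begin{equation}\label{eq:var}
\nu\bigl((k_x^2\wedge u^2)\bone_{F^c}\bigr)\le Cu^{1/4},\qquad0<u\le1.
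\end{equation}

\begin{lemma}\label{lem:X}
Let $\|\phi\|\le1$, $H(\phi)\le M$ and $0<\eps\le1$. Then $\phi X=J_\eps+I_\eps+a_\eps$, where
\[
J_\eps(x)=\mu(q_x\bone_{F^c\cap\{\psi>\eps\}}),\qquad I_\eps(x)=\tmu(q_x\bone_{F^c\cap\{\psi\le\eps\}}),
\]
and $a_\eps$ is deterministic. The sum $J_\eps$ has a.s.\ finitely many terms, and
\[
\E\sup|I_\eps|\le C_M\eps^{1/9},\qquad|a_\eps(x)|\le C\eps+(C+M\eps^{-p})\phi(x).
\]
\end{lemma}

\begin{proof}
The claim on $J_\eps$ follows from \eqref{eq:count}. Comparing compensators, we find, with $a'=a+\nu(k_0\bone_{F\cap\{|k_0|>1\}})$,
\begin{equation}\label{eq:drift}
a_\eps(x)=a'\phi(x)+\nu(q_x\bone_{F^c\cap\{\psi\le\eps,\,|k_x|>1\}})-\nu(q_x\bone_{F^c\cap\{\psi>\eps,\,|k_x|\le1\}}).
\end{equation}
The two integrals are bounded in absolute value by $\eps\ov\eta(1)$ and $\phi(x)M\eps^{-p}$.

Let $u_j=2^{-j}\eps$ and $L_j=F^c\cap\{u_{j+1}<\psi\le u_j\}$ for $j\ge0$. By \eqref{eq:count}, $\nu(L_j)\le8Mu_j^{-p}$. By \eqref{eq:var}, $\|q_x\bone_{L_j}\|_2\le Cu_j^{1/8}$. So \eqref{eq:max} yields
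\begin{equation}\label{eq:layers}
\sum_{j\ge0}\E\sup_x|\tmu(q_x\bone_{L_j})|\le C_M\sum_{j\ge0}u_j^{1/8}\log(2/u_j)\le C_M\eps^{1/9}.
\end{equation}
As $I_\eps(x)=\sum_j\tmu(q_x\bone_{L_j})$ in $L^2$, the proof is complete.
\end{proof}

It remains to treat $Z$. We will use the identity
\begin{equation}\label{eq:incr}
\int_{\R^d}\bigl(g(s,x-y)-g(s,x'-y)\bigr)^2\,\dd y=2(2s)^{-d/2}\bigl(1-e^{-\pi|x-x'|^2/(2s)}\bigr).
\end{equation}
In part (ii) below, each layer is handled by Lindeberg's method with a smoothed maximum, as in Chatterjee \cite{Cha} and Chernozhukov, Chetverikov and Kato \cite{CCK}.

\begin{lemma}\label{lem:Z}
Let $0<\|\phi\|\le1$ and $H(\phi)\le M$.

(i) If $d=1$, then $Z$ has a continuous version and $\E\sup(\phi Z)^4\le C\|\phi\|M$.

(ii) Let $d=2$, and let $h\in C^3(\R)$ be nondecreasing with $|h'|,|h''|,|h'''|\le1$. Then $\E h(\sup\phi Z)$ and $\E h(\sup\phi G)$ are both infinite or differ by at most $C_M\|\phi\|^{1/4}$. The same is true for $|Z|$ and $|G|$.
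\end{lemma}

\begin{proof}
(i) Let $\delta=|x-x'|$ and $q=(k_x-k_{x'})\bone_F$. The right-hand side of \eqref{eq:incr} is at most $Cs^{-1/2}(1\wedge\delta^2/s)$, so $\nu(q^2)\le C\delta$. Since $q^2\le s$, we also have $\nu(q^4)\le C\int_0^ts\cdot s^{-3/2}\delta^2\,\dd s\le C\delta^2$. Hence
\[
\E(Z(x)-Z(x'))^4=3\nu(q^2)^2+\nu(q^4)\le C\delta^2.
\]
Also $\E Z(0)^4<\infty$. Kolmogorov's theorem gives a continuous version with $\E\sup_QZ^4<\infty$. By stationarity and Lemma~\ref{lem:H} (ii) with $p=3$,
\[
\E\sup(\phi Z)^4\le C\sum_n\phi[n]^4\le C\|\phi\|M.
\]

(ii) By monotone convergence it suffices to compare $\E h(\max_{q\in\mathcal F}\tmu(q\bone_F))$ with $\E h(\max_{q\in\mathcal F}W(q\bone_F))$ for finite $\mathcal F\subseteq\mathcal Q$. On $F$ we have $\psi\le\|\phi\|$. Put $u_j=2^{-j}\|\phi\|$ and $L_j=F\cap\{u_{j+1}<\psi\le u_j\}$ for $j\ge0$. Both integrals are $L^2$-convergent sums over these layers, and we replace $\tmu$ by $W$ on one layer at a time.

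Fix $j$, write $u=u_j$ and $L=L_j$, and note that $\nu(L)\le4Mu^{-2}$. Let
\[
T(q)=\sum_{i<j}W(q\bone_{L_i})+\sum_{i>j}\tmu(q\bone_{L_i}),
\]
which is independent of both noises on $L$. We claim that
\begin{equation}\label{eq:step}
\Bigl|\E h\Bigl(\max_{q\in\mathcal F}\{T(q)+\tmu(q\bone_L)\}\Bigr)-\E h\Bigl(\max_{q\in\mathcal F}\{T(q)+W(q\bone_L)\}\Bigr)\Bigr|\le C_Mu^{1/3}\log(2/u).
\end{equation}
Summing \eqref{eq:step} over $j$ proves the lemma.

By Lemma~\ref{lem:VC} there is a map $\Pi$ from $\mathcal F$ onto a subset $\{q^1,\dots,q^n\}$ such that $\|(q-\Pi q)\bone_L\|_2\le u$ and $\log n\le C_M\log(2/u)$. Apply \eqref{eq:max} to the differences $q-\Pi q$. It shows that replacing $q\bone_L$ by $(\Pi q)\bone_L$ in \eqref{eq:step} causes an error of at most $C_Mu\log(2/u)$. After this replacement, both maxima have the form $\max_{l\le n}(w_l+\xi_l)$. Here $w_l=\max\{T(q):\Pi q=q^l\}$, and $\xi$ is one of the vectors $\xi^{\mathrm P}=\tmu(\mathbf q\bone_L)$ and $\xi^{\mathrm G}=W(\mathbf q\bone_L)$, with $\mathbf q=(q^1,\dots,q^n)$.

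Condition on $w$, let $\beta\ge1$, and set
\[
\Phi(\xi)=h\Bigl(\beta^{-1}\log\sum_{l\le n}e^{\beta(w_l+\xi_l)}\Bigr).
\]
Then $|\Phi(\xi)-h(\max_l(w_l+\xi_l))|\le\beta^{-1}\log n$. The first three derivatives of the inner function in a direction $v$ are the mean, $\beta$ times the variance and $\beta^2$ times the third central moment of $(v_l)$ under a probability vector. Hence $|\partial_v^3\Phi|\le12\beta^2\|v\|_\infty^3$. For $\alpha\in[0,1]$, let $\xi^\alpha$ be the sum of the compensated Poisson integral of $\mathbf q$ with intensity $\alpha\nu|_L$ and an independent copy of $\sqrt{1-\alpha}\,\xi^{\mathrm G}$. Then
\[
\frac{\dd}{\dd\alpha}\E\Phi(\xi^\alpha)=\E\int_L\Bigl(\Phi(\xi^\alpha+\mathbf q)-\Phi(\xi^\alpha)-\partial_{\mathbf q}\Phi(\xi^\alpha)-\tfrac12\partial_{\mathbf q}^2\Phi(\xi^\alpha)\Bigr)\dd\nu.
\]
Taylor's formula gives $|\E\Phi(\xi^{\mathrm P})-\E\Phi(\xi^{\mathrm G})|\le2\beta^2u^3\nu(L)\le8M\beta^2u$. The choice $\beta=u^{-1/3}$ yields \eqref{eq:step}.
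\end{proof}

The last auxiliary result shows that the rest of the noise does not cancel a large atom.

\begin{lemma}\label{lem:lower}
If $M>0$ and $H(\phi/2)\ge2M$, then
\[
\P(\sup\phi|Y|>1)\ge(1-e^{-M})\bigl(1-e^M\P(\|\phi\|\,|Y(0)|\ge1)\bigr).
\]
If there are no negative jumps, the same bound holds for $\P(\sup\phi Y>1)$.
\end{lemma}

\begin{proof}
Since $\nu$ is $\sigma$-finite and nonatomic, there is a set $L\subseteq\{\psi>2\}$ with $\nu(L)=M$ on which $z$ has constant sign. The field $Y'(x)=Y(x)-\mu(k_x\bone_L)$ is independent of $\mu|_L$, and it equals $Y$ on $\{\mu(L)=0\}$. By stationarity of $Y$, for every $x$,
\[
e^{-M}\P(\phi(x)|Y'(x)|\ge1)\le\P(\|\phi\|\,|Y(0)|\ge1).
\]
On $\{\mu(L)\ge1\}$ we can choose $x^*\in D$, as a measurable function of $\mu|_L$, with $|\mu(q_{x^*}\bone_L)|>2$. For positive jumps this sum is positive. Now condition on $\mu|_L$ and apply the last display at $x^*$.
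\end{proof}

\subsection{Proofs for Section \ref{sect:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Suppose that $H(\phi)=\infty$. By Lemma~\ref{lem:H} (i), Lemma~\ref{lem:lower} applies to $\phi/r$ for all $r$ and $M$. Letting first $r\to\infty$ and then $M\to\infty$, we obtain $\sup\phi|Y|=\infty$ a.s. For positive jumps we obtain $\sup\phi Y=\infty$ a.s.

Now let $H(\phi)<\infty$. We may assume $0<\|\phi\|\le1$. By Lemma~\ref{lem:X}, $\phi X$ is a.s.\ bounded. If $d\ge3$, then $Z=0$. If $d=1$, then $\phi Z$ is a.s.\ bounded by Lemma~\ref{lem:Z} (i). If $d=2$ and $\gamma(\phi)<\infty$, the same follows from Lemma~\ref{lem:Z} (ii) with $h(u)=u$.

Finally, let $d=2$ and $\gamma(\phi)=\infty$. By symmetry, $\E\sup\phi G=\infty$. The maximum of $\phi G$ over any finite set has variance at most $C\|\phi\|^2$, so $\sup\phi G=\infty$ a.s. Apply Lemma~\ref{lem:Z} (ii) to $\phi/r$, with a bounded nonconstant $h$ that vanishes on $(-\infty,1]$. This gives $\P(\sup\phi Z>r)\ge1-C_Mr^{-1/4}$ for $r\ge1$, where $M=H(\phi)$. Hence $\sup\phi Y=\infty$ a.s.
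\end{proof}

\subsection{Proofs for Section \ref{sect:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
By Cauchy's condensation test, \eqref{eq:P} is equivalent to
\begin{equation}\label{eq:P2}
\sum_i2^{i/2}\sqrt{\theta_{2^i}}<\infty.
\end{equation}
Let $u_i=\exp(-2^{2^i})$ and $L_i=F\cap\{u_{i+1}<\psi\le u_i\}$ for $i\ge1$. By \eqref{eq:count} with $p=2$, each set $\{u/2<\psi\le u\}$ with $u\le1$ contributes at most $4M$ to $\nu(\psi^2)$. Thus $\|\psi\bone_{L_i}\|_2^2\le CM2^{2^{i+1}}$. For $\|\phi\|\le1$, splitting at $|z|=\sqrt{u_i}$ gives
\[
\nu(q_x^2\bone_{L_i})\le\frac12\int_{|z|\le\sqrt{u_i}}z^2\log_+\frac t{|z|}\,\la(\dd z)+u_it\int_{\sqrt{u_i}<|z|\le t}|z|\,\la(\dd z)\le C\bigl(\theta_{2^{i-1}}+\sqrt{u_i}\bigr).
\]
So \eqref{eq:Dudley} applies with $\sigma=C(\sqrt{\theta_{2^{i-1}}}+2^{-2^i})$, and the logarithm there is at most $C_M2^i$. If $\|\phi\|\le u_{i_0}$, then $F\subseteq\{\psi\le u_{i_0}\}$, and therefore
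\[
\gamma(\phi)\le C_M\sum_{i\ge i_0}2^{i/2}\Bigl(\sqrt{\theta_{2^{i-1}}}+2^{-2^i}\Bigr).
\]
By \eqref{eq:P2} this tends to $0$ as $i_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By passing to subsequences, we may assume that $H(\phi_n)\to\infty$ or that $H(\phi_n)\le M$ for all $n$. In the first case the probability tends to $1$ by Lemmas~\ref{lem:H} (i) and~\ref{lem:lower}. In the second case $\gamma(\phi_n)\to0$, by assumption or by Lemma~\ref{lem:gamma}. We drop the index $n$ and put
\[
H=H(\phi),\qquad r=1/\|\phi\|,\qquad\eps=\ov\eta(r)^{1/20}.
\]
Then $\eps\to0$. By Lemma~\ref{lem:H} (i) and the definition of $H$,
\[
c\|\phi\|^p\le\ov\eta(r)=\eps^{20}\le H.
\]
As $p\le3$, we have $\|\phi\|\le C\eps^6$. Hence $\sup|a_\eps|\to0$ in Lemma~\ref{lem:X}, and $F\subseteq\{\psi\le\eps\}$ for large $n$. So
\[
\phi(x)Y(x)=\mu(q_x\bone_{\{\psi>\eps\}})+\tmu(q_x\bone_{\{\psi\le\eps\}})+a_\eps(x).
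\]

\emph{Small atoms.} Let $\Xi=\sup_x|\tmu(q_x\bone_{\{\psi\le\eps\}})|=\sup|I_\eps+\phi Z|$. Lemmas~\ref{lem:X} and~\ref{lem:Z} give $\E\Xi\to0$. By \eqref{eq:var},
\[
\sigma^2:=\sup_x\nu(q_x^2\bone_{\{\psi\le\eps\}})\le C\eps^{1/4}+C\|\phi\|^2\le C\eps^{1/4}.
\]
We use the inequality of Reynaud-Bouret \cite[Cor.~2]{RB}. For the supremum $\Xi$ of the absolute values of countably many compensated Poisson integrals, with integrands bounded by $\eps$ and of $L^2$-norm at most $\sigma$, it states that
\[
\P\bigl(\Xi>2\E\Xi+C(\sigma\sqrt w+\eps w)\bigr)\le e^{-w},\qquad w>0,
\]
with a universal $C$. It is formulated for finite intensity measures. It extends to our case by $L^2$-approximation on finite index sets, because restricting the integrals to a subset of $S$ does not increase $\E\Xi$, by Jensen's inequality. Taking $w=\eps^{-1/8}$, we see that $\P(\Xi>\delta)=o(\eps^{20})=o(H)$ for every $\delta>0$.

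\emph{Large atoms.} Call an atom large if $\psi>\eps$. By \eqref{eq:count} and Markov's inequality, the probability of having more than $\eps^{-p-1}$ large atoms is at most $\eps H$. Let $r'=r\eps^{p+2}$. To an atom $(s,y,z)$ attach the possibly empty ball $\{x:|k_x|>r'\}=B(y,\varrho(s,z))$, and note that
\[
\iint_0^t|B(\varrho(s,z))|\,\dd s\,\la(\dd z)=\ov\eta(r').
\]
If two such balls meet, the distance between their centers is less than twice the larger radius. So the mean number of pairs of large atoms whose balls meet is at most
\[
\nu(\psi>\eps)\,2^d\,\ov\eta(r')\le2^d\eps^{-p}H\,\eps^{-p(p+2)}\,\ov\eta(r)\le2^d\eps^2H.
\]
Outside an event of probability $o(H)$, then, at each $x$ all large atoms except at most one satisfy $|q_x|\le\eps^{p+2}$. Together these atoms contribute at most $\eps$.

Let $\psi^*$ be the supremum of $\psi$ over all atoms. We have shown that for every $\delta\in(0,1)$,
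\[
\P\bigl(\bigl|\sup\phi|Y|-\psi^*\bigr|>\delta\bigr)=o(H).
\]
For positive jumps the same holds for $\sup\phi Y$, since the large atoms then give a nonnegative sum. Now $\P(\psi^*>u)=1-e^{-H(\phi/u)}$. Lemma~\ref{lem:H} (i) and the concavity of $v\mapsto1-e^{-v}$ give
\[
(1+\delta)^{-p}(1-e^{-H})-o(H)\le\P(\sup\phi|Y|>1)\le(1-\delta)^{-p}(1-e^{-H})+o(H).
\]
Since $H\le C_M(1-e^{-H})$, the theorem follows on letting $\delta\to0$.
\end{proof}

\subsection{Proofs for Section \ref{sect:spatial}}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
The integral condition is equivalent to $\ov\tau(1)<\infty$. If it fails, use \eqref{eq:ball} and Theorem~\ref{thm:bdd}. If it holds, then $\phi=\bone_{B(R)}$ satisfies $H(\phi)<\infty$ by \eqref{eq:ball}, and we apply Lemma~\ref{lem:X} with $\eps=1$.

On $B(R)$, the sum $J_1$ is continuous. So is each $\tmu(q_x\bone_{L_j})$, by dominated convergence. By \eqref{eq:layers}, their series converges uniformly a.s. In \eqref{eq:drift} the first integral vanishes. The second is continuous in $x$, because $\nu(\psi>1)<\infty$ and $\nu(|k_x|=1)=0$. Thus $X$ has a continuous version. This settles $d\ge3$ and, by Lemma~\ref{lem:Z} (i), also $d=1$.

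If $d=2$, then $\nu(|k_0|\bone_F)\le t\int_{|z|\le t}|z|\,\la(\dd z)<\infty$. So \eqref{eq:var} and Lemma~\ref{lem:X} remain true with $F$ replaced by $\emptyset$, and the argument applies to $Y$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
The two-sided bound is Lemma~\ref{lem:H} (i). Since $\psi$ is finite everywhere, $\ov\eta_A(r)\to0$ as $r\to\infty$. The bound shows that $\ov\eta_A$ is long-tailed and of dominated variation, so it is subexponential by \cite[Thm.~1]{Goldie}. If $Y$ is bounded on $A$, then $\gamma(\bone_A)<\infty$ and $\ov\eta_A(1)<\infty$ by Theorem~\ref{thm:bdd}. Hence Theorem~\ref{thm:tail} applies to $\bone_A/r_n$ for any $r_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We have $\delta_{n+1}=\delta_n^2$ and $\sum_{l>n}\delta_l\le\delta_n/2$. So $K$ is covered by $2^n$ balls of radius $\delta_n$, and $N(K,\delta)\le C\log(1/\delta)$ for $\delta\le\frac12$. The atoms with $|z|>\frac14$ make a finite contribution to $H(\bone_K)$, by \eqref{eq:ball}. If $|z|g(s,x-y)>1$, then $s<|z|$ and $|x-y|^2<(s/\pi)\log(|z|/s)\le|z|$. Hence the other atoms contribute at most
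\[
C\int_{|z|\le1/4}z^2N(K,|z|^{1/2})\,\la(\dd z)\le C\int_{|z|\le1/4}z^2\bigl|\log|z|\bigr|\,\la(\dd z)<\infty.
\]
By Theorem~\ref{thm:bdd}, it remains to show that $\gamma(\bone_K)<\infty$ iff \eqref{eq:P} holds. Sufficiency follows from Lemma~\ref{lem:gamma}, applied to $\bone_K/r$ with large $r$.

For necessity, identify points of $K$ with their digit sequences. Suppose that $\omega$ and $\omega'$ first differ at position $n$, and that $\delta_{n+1}\le t$. Their distance is at least $\delta_n/2$. Integrating \eqref{eq:incr} over $s\le\delta_{n+1}$, we get
\begin{equation}\label{eq:Glow}
\E(G(\omega)-G(\omega'))^2\ge c\int_0^{\delta_{n+1}}\frac{V(s)}s\,\dd s=c\int_{|z|\le\delta_{n+1}}z^2\log\frac{\delta_{n+1}}{|z|}\,\la(\dd z)\ge\frac c2\,\theta_{n+2}.
\end{equation}
Fix $i_0\ge1$ with $\delta_{2^{i_0}}\le t$, let $i_1>i_0$, and consider the sequences $\omega$ that vanish outside $(2^{i_0},2^{i_1+1}]$. Take independent standard normal variables $\zeta_w$, indexed by finite binary words $w$, and put
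\[
\Gamma(\omega)=\sum_{i=i_0}^{i_1}\alpha_i\,\zeta_{\omega_1\cdots\omega_{2^{i+1}}},\qquad\alpha_i=\sqrt{\theta_{2^{i+2}}-\theta_{2^{i+3}}}.
\]
If the first difference is at $n\in(2^i,2^{i+1}]$, then $\E(\Gamma(\omega)-\Gamma(\omega'))^2\le2\theta_{2^{i+2}}\le2\theta_{n+2}$. By \eqref{eq:Glow} and the Sudakov--Fernique inequality, $\gamma(\bone_K)\ge c\,\E\max\Gamma$.

Choose the digits in the blocks $(2^i,2^{i+1}]$ successively, each time maximizing the $i$th term over its $2^{2^i}$ independent values. This shows that $\E\max\Gamma\ge c\sum_{i=i_0}^{i_1}2^{i/2}\alpha_i$. Since $\theta_n\to0$, we have $\sqrt{\theta_{2^{i+2}}}\le\sum_{l\ge i}\alpha_l$. Letting $i_1\to\infty$, we conclude that
\[
\sum_{i\ge i_0}2^{i/2}\sqrt{\theta_{2^{i+2}}}\le C\sum_{l\ge i_0}2^{l/2}\alpha_l\le C\gamma(\bone_K).
\]
So $\gamma(\bone_K)<\infty$ implies \eqref{eq:P2}, and hence \eqref{eq:P}.
\end{proof}

\subsection{Proofs for Section \ref{sect:growth}}

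\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:bdd}, applied to $\phi_R$ for all integers $R$.

In (ii) we may assume that no $\phi_R$ vanishes identically. By Lemma~\ref{lem:H} (ii), $\|\phi_R\|\to0$. Fix $R_0$ such that $\phi=\phi_{R_0}$ satisfies $\|\phi\|\le1$ and $M=H(\phi)<\infty$, and apply Lemma~\ref{lem:X} to $\phi$. As $|x|\to\infty$, the finite sum $J_\eps(x)$ tends to $0$, and $\limsup|a_\eps(x)|\le C\eps$. Hence
\[
\E\limsup_{|x|\to\infty}\phi(x)|X(x)|\le C\eps+C_M\eps^{1/9}
\]
for every $\eps\in(0,1]$, so $X(x)/f(x)\to0$ a.s. This proves (ii) for $d\ge3$. For $d=1$, Lemma~\ref{lem:Z} (i) shows that the decreasing family $\sup\phi_R|Z|$ tends to $0$ a.s., which completes this case.

Let $d=2$ and $\gamma_\infty=\lim_{R\to\infty}\gamma(\phi_R)$. We claim that almost surely
\begin{equation}\label{eq:Glim}
\lim_{R\to\infty}\sup\phi_RG=\lim_{R\to\infty}\sup\phi_R|G|=\gamma_\infty.
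\end{equation}
If $\gamma_\infty=\infty$, all these suprema are infinite, as in the proof of Theorem~\ref{thm:bdd}. Otherwise both suprema decrease in $R$ and, for large $R$, have variance at most $C\|\phi_R\|^2\to0$. So both limits are constant, and the second equals $\gamma_\infty$. The first is the same for $G$ and $-G$, and therefore equals the second.

Now apply Lemma~\ref{lem:Z} (ii) to $\phi_R$ and let $R\to\infty$. By \eqref{eq:Glim},
\[
\E h\Bigl(\limsup_{|x|\to\infty}\frac{Z(x)}{f(x)}\Bigr)=\E h\Bigl(\limsup_{|x|\to\infty}\frac{|Z(x)|}{f(x)}\Bigr)=h(\gamma_\infty)
\]
for every bounded $h$ as in that lemma. Such functions determine a law on the extended real line. So both upper limits equal $\gamma_\infty$ a.s., and the same holds for $Y=X+Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Part (i) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:gamma}, because $H(\phi_R)<\infty$ implies $\|\phi_R\|\to0$.

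In (ii) we have $\gamma(\bone_K)=\infty$ and $\ov\eta_K(r)\to0$, by Theorem~\ref{thm:K} and its proof. Choose finite sets $K_n\subset K$ such that the numbers $\gamma_n=\gamma(\bone_{K_n})$ increase, $\gamma_n\ge n$ and $\ov\eta_K(\gamma_n)\le2^{-n}$. Let $E=\bigcup_{n\ge1}(K_n+ne_1)$. Put $f=\gamma_n$ on $[n,n+1)$ and $f=\gamma_1$ on $(0,1)$. Since $K\subset[0,\frac12]\times\{0\}$, we have $H(\bone_E/f(|\cdot|))\le\sum_n2^{-n}$. By stationarity and Gaussian concentration, for every $\delta>0$,
\[
\P\Bigl(\Bigl|\gamma_n^{-1}\max_{K_n+ne_1}|G|-1\Bigr|>\delta\Bigr)\le2e^{-c\delta^2n^2}.
\]
The Borel--Cantelli lemma and Theorem~\ref{thm:main} (ii) give $\limsup_{x\in E,\,|x|\to\infty}|Y(x)|/f(|x|)=1$ a.s. As $E$ is locally finite and $f$ increases to infinity, this is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:per}]
Let $\phi_R(x)=\bone_{\{x\in E,\,|x|>R\}}/f(|x|)$ for $R\ge1$. Every point is within distance $\sqrt d$ of $E$. By periodicity and Theorem~\ref{thm:bdd}, $Y$ is bounded on all bounded subsets of $E$, and $h_E(r)\le\ov\eta_{E\cap B(3\sqrt d)}(r)<\infty$ for every $r>0$. Taking for $x$ a point of $E$ nearest to $y$, we get
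\[
H(\phi_R)\ge\sum_{n\in\Z^d,\ |n|>R+2\sqrt d}h_E\bigl(f(|n|+2\sqrt d)\bigr).
\]
Conversely, suppose that $\phi_R(x)|z|g(s,x-y)>1$. Then either $|x|\ge|y|/2$, or $|x-y|\ge|y|/2$ and $|z|g(s,y/2)>f(R)$. Therefore
\[
H(\phi_R)\le\sum_{n\in\Z^d}h_E\Bigl(f\Bigl(R\vee\frac{|n|-\sqrt d}2\Bigr)\Bigr)+2^d\ov\eta(f(R)).
\]
The function $h_E\circ f$ is finite and nonincreasing. So, for each $R\ge1$, $H(\phi_R)$ is finite iff the integral in the corollary is finite.

If the integral is infinite, apply Theorem~\ref{thm:main} (i). If it is finite, then $f(r)\to\infty$ by Lemma~\ref{lem:H} (ii). For $d=2$ we have $\gamma(\bone_{E\cap Q})<\infty$, hence $\E\sup_{E\cap Q}G^4<\infty$, and for large $R$
\[
\gamma(\phi_R)^4\le C\sum_n\phi_R[n]^4\le C\|\phi_R\|^2H(\phi_R)\to0.
\]
So $Y(x)/f(|x|)\to0$ along $E$ by Theorem~\ref{thm:main} (ii). Together with local boundedness, this gives the claim.

For $E=\R^d$ we have $h_E=\ov\tau$. If $Y$ is not locally bounded, then $\ov\tau\equiv\infty$ and the supremum over every ball is infinite, by Corollary~\ref{cor:cont}. So the test is valid in this case too. For $E=\Z^d$ local boundedness is trivial, and $h_E(r)=\nu(y\in[-\frac12,\frac12]^d,\ |z|g(s,y)>r)$. The substitution $y\mapsto y/\sqrt d$ shows that $\ov\eta_0\le h_E\le d^{d/2}\ov\eta_0$.
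\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
If $d=2$, then \eqref{eq:P} holds, so Theorem~\ref{thm:dich} (i) applies in every dimension. Let $E_j=\{f\le2^{jd}\}$. A bounded set contributes at most $C\sum_j2^{-2j}$ to the series. If the series diverges, Lemma~\ref{lem:H} (ii) therefore gives $H(\phi_R)=\infty$ for all $R$.

The moment assumption implies $\ov\tau(r)\le Cr^{-2/d}$ and, by \cite[Lemma~1]{CK}, $\ov\eta(r)\le Cr^{-p}$. By \eqref{eq:ball}, $H(2^d\delta^d\bone_{B(x,\delta)})\le C\delta^{d+2}$ for all $x$ and $\delta$. Since $1/f\le\sup_{j\ge1}2^d2^{-jd}\bone_{E_j}$, covering each $E_j$ by balls of radius $2^{-j}$ yields
\[
H(1/f)\le C\sum_{j\ge1}2^{-j(d+2)}N(E_j,2^{-j}).
\]
If the series converges, then $H(\phi_R)<\infty$, and the proof is complete.
\end{proof}

\end{document}
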